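\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title{Persistent inversion asymmetry of charge pulses and vortex current in the biased-ladder superfluid at large filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-time simulations have shown that a rung-current excitation of the biased-ladder superfluid spreads differently to the left and to the right. We solve this quench in the limit of large filling, for mean-field interactions of any strength with the inter-chain repulsion at least as large as the on-site one. The density has an explicit ballistic limit, which we prove to be asymmetric for almost all parameters. The asymmetry therefore survives to infinite time. For a nondegenerate spectrum we also find two charged sound pulses of width $t^{1/3}$, and an uncharged alternating vortex that always moves against the current of the majority leg. At weak leg hopping their charges and amplitude follow in closed form. The pulses keep their charge although nothing is localized.
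\end{abstract}

\maketitle

Artificial gauge fields allow neutral atoms to imitate charged matter in a magnetic field \cite{Dalibard,Celi}. Ladders are the smallest lattices in which such a field has orbital effects, and both their equilibrium currents and their few-body dynamics have been measured \cite{Atala,Tai}. Quenches have been proposed as probes of their phases \cite{Buser}.

A local quench in a one-dimensional liquid does more than create a free quasiparticle. A mobile excitation carries a cloud fixed by derivatives of its energy \cite{KG,SGK}, and an injected fermion splits into a dressed packet and two sound pulses \cite{DD,Ramos}. Dispersion gives sound fronts an Airy shape \cite{Farrell}. In spin-orbit-coupled condensates the two sound speeds can differ \cite{Martone}. We use all of these ideas.

Besides its Meissner and vortex phases \cite{OG}, the bosonic flux ladder has a biased-ladder phase (BLP), in which one leg spontaneously holds more particles \cite{WM,UT,Greschner}. Wei and Mueller found this phase and its lowest Bogoliubov band \cite{WM}. Huang and Yao \cite{HY} applied a rung current operator to the BLP and simulated the evolution for finite times at one flux and filling. They saw a particle-like packet on one side and alternating vortices on the other, and attributed the stability of the packet to many-body localization. We know of no analytic treatment of this quench. Here we solve it at large filling, and show that the asymmetry is permanent and generic.

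The model is
\begin{equation}
\begin{aligned}
H={}&-\sum_r\Big(J\sum_{\ell=1}^2a^\dagger_{\ell,r}a_{\ell,r+1}
+J_\perp e^{-ir\phi}a^\dagger_{1,r}a_{2,r}+{\rm H.c.}\Big)\\
&+\frac U2\sum_{\ell,r}n_{\ell,r}(n_{\ell,r}-1)+V\sum_rn_{1,r}n_{2,r},
\end{aligned}
\label{H}
\end{equation}
with $N=nL$ bosons on $L$ rungs, $J>0$ and $0<\phi<\pi$. Large filling means $n\to\infty$ at fixed $g=Un>0$ and $w=(V-U)n\ge0$. Put $A=2J\cos(\phi/2)$ and $B=2J\sin(\phi/2)$. We work in the region $\mathcal D$ where $0<J_\perp<B^2/A+w/2$. There the equation
\begin{equation}
\begin{gathered}
J_\perp=x\,(B^2/R+w/2),\\
x=\sqrt{1-m^2},\qquad R=\sqrt{A^2+B^2m^2},
\end{gathered}
\end{equation}
has exactly one root $m\in(0,1)$, because its right side decreases with $m$. This root is the leg imbalance per particle. We use $(\phi,m,g,w)$ as coordinates on $\mathcal D$, and define $k_0\in(0,\pi/2)$ by $e^{ik_0}=(A+iBm)/R$.

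In the gauge $b_r=(e^{ir\phi/2}a_{1,r},\,e^{-ir\phi/2}a_{2,r})$ the hopping matrix is $h_{J_\perp}(k)$, where
\begin{equation}
h_K(k)=-A\cos k-B\sin k\,\sigma^z-K\sigma^x .
\end{equation}
We close the ladder by $b_{r+L}=e^{ik_0L}b_r$ and require ${\rm dist}(k_0L,\pi\mathbb Z)\ge k_0/2$, which holds for at least one of any two consecutive $L$. The momentum $k_0$ is then allowed and $-k_0$ is not. A phase on the distant closing bonds thus selects one of the two biased states.

We follow the charge $n_r=n_{1,r}+n_{2,r}$ and the vortex current $j^{\rm c}_r=j_{1,r}-j_{2,r}$, where $j_{\ell,r}=iJ(a^\dagger_{\ell,r+1}a_{\ell,r}-{\rm H.c.})$. As in Ref.~\cite{HY}, the ground state $\Psi_0$ is excited by $O=i(a^\dagger_{1,0}a_{2,0}-{\rm H.c.})$. The response of an observable $F$ is
\begin{equation}
\delta F(t)=\frac{\langle\Psi_0|OF(t)O|\Psi_0\rangle}{\langle\Psi_0|O^2|\Psi_0\rangle}-\langle\Psi_0|F|\Psi_0\rangle .
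\end{equation}

Our method starts from an exact rewriting of $H$. Let $S^a_r=b_r^\dagger\sigma^ab_r$, $K=J_\perp-wx/2=xB^2/R$ and $\mu=-4J^2/R$. Since $(S_r^x)^2+(S_r^y)^2=4n_{1,r}n_{2,r}+2n_r$, we have, after dropping a constant,
\begin{equation}
\begin{aligned}
H={}&\sum_kb_k^\dagger[h_K(k)-\mu]b_k+\frac g{2n}\sum_r(n_r-n)^2\\
&+\frac w{4n}\sum_r\big[(S^x_r-nx)^2+(S^y_r)^2\big].
\end{aligned}
\label{sos}
\end{equation}
The lower band of $h_K$ is strictly convex in $\cos k$. It reaches its minimum $\mu$ at $\pm k_0$, where $\langle\vec\sigma\rangle=(x,0,\pm m)$. Every term of Eq.~\eqref{sos} is therefore nonnegative, and all of them vanish on the classical plane wave at $k_0$.

To describe small oscillations, replace the components of $b_r$ by $\sqrt{n(\nu_r\pm M_r)/2}\,e^{i(\theta_r\pm\chi_r)}$ and set $k_r=\theta_{r+1}-\theta_r$. The classical energy divided by $n$ is
\begin{equation}
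\begin{aligned}
E=\sum_r\Big\{&-J\sum_\pm\sqrt{(\nu_r\pm M_r)(\nu_{r+1}\pm M_{r+1})}\\
&\qquad\times\cos[k_r\pm(\chi_{r+1}-\chi_r-\phi/2)]\\
&-J_\perp\sqrt{\nu_r^2-M_r^2}\cos2\chi_r\\
&+\tfrac g2\nu_r^2+\tfrac w4(\nu_r^2-M_r^2)\Big\}.
\end{aligned}
\end{equation}
Let $\xi_r$ be the deviation of $(\nu,k,M,\chi)_r$ from $(1,k_0,m,0)$, and $\xi(q)=\sum_re^{-iqr}\xi_r$. With $s_q=i(e^{-iq}-1)$, Hamilton's equations are
\begin{equation}
i\dot\xi(q)=\Sigma(q)\nabla E(q),\quad
\Sigma=\begin{pmatrix}0&s_q\\ \bar s_q&0\end{pmatrix}\oplus\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\label{eom}
\end{equation}

For uniform fields the stiffness of $\chi$ is $4J_\perp x$ and that of $M$ is $\Gamma=(B^2/R+wm^2/2)/x^2$. Letting both relax gives an energy per rung $e(\nu,k)$ with
\begin{equation}
\begin{gathered}
e_{\nu\nu}=g+\frac{wB^2}{2R\Gamma},\qquad e_{kk}=R-\frac{A^2B^2}{R^2\Gamma}>0,\\
e_{\nu k}=-\frac{ABwm}{2R\Gamma}.
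\end{gathered}
\end{equation}
Its determinant is $ge_{kk}+wB^2(1-A^2x^2/R^2)/2\Gamma>0$. The $4\times4$ Hessian $\sH(q)$ of $E$ is thus positive definite at $q=0$. The same holds for $q\ne0$: the first term of Eq.~\eqref{sos} then vanishes only for a wave at $-k_0$, and this wave modulates the density because the two spinors have overlap $x\neq0$.

It follows that $\Sigma\sH$ is similar to the Hermitian matrix $\sH^{1/2}\Sigma\sH^{1/2}$. By Rellich's theorem \cite{Kato} its eigenvalues $\lambda_j(q)$ and eigenvectors $u_j(q)$ can be chosen analytic in real $q$, with $u_j^\dagger\sH u_l=\delta_{jl}$. For $0<q<2\pi$ exactly two eigenvalues are positive. These are the Bogoliubov bands $\omega_\beta$, $\beta=1,2$, with velocities $v_\beta=\omega_\beta'$. The spectrum is invariant under $(q,\lambda)\to(-q,-\lambda)$. Near $q=0$ it consists of an optical branch $\lambda_o=\Omega+v_0q+\dots$ with $\Omega^2=4J_\perp x\Gamma$, its negative image, and two odd acoustic branches $\lambda_\pm=c_\pm q+\gamma_\pm q^3+\dots$. The velocities are
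\begin{equation}
c_\pm=e_{\nu k}\pm\sqrt{e_{\nu\nu}e_{kk}},\qquad v_0=2A\sin k_0-e_{\nu k}>0 .
\label{vel}
\end{equation}
The first formula is Eq.~\eqref{eom} at first order in $q$. For the second, return to the fields $b,b^\dagger$, in which the linearized flow is
\begin{equation}
[h_K(k_0+q)-\mu]\oplus[\mu-h_K(k_0-q)]+\mathsf V .
\label{bdg}
\end{equation}
Here $\mathsf V$ is independent of $q$ and linear in $(g,w)$. Differentiating the trace gives $c_++c_-+2v_0=4A\sin k_0$.

Some notation will shorten the results. Write $\int_p=\int_0^{2\pi}dp/2\pi$, and let $|p|$ be the distance to $2\pi\mathbb Z$. The quench populates the bands with probability density
\begin{equation}
W_\beta=\frac{\omega_\beta|u^\chi_\beta|^2}Z,\qquad Z=\sum_\beta\int_p\omega_\beta|u_\beta^\chi|^2,
\end{equation}
and $\av{\cdot}=\sum_\beta\int_pW_\beta(\cdot)$ is the corresponding average. Derivatives with respect to $\nu$, $k$ or $\phi$ refer to a uniform background in which $M$ relaxes. We define
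\begin{equation}
\partial_\pm=\partial_\nu\pm\sqrt{\frac{e_{\nu\nu}}{e_{kk}}}\,\partial_k,\qquad
\eta_\pm=\pm\frac12\sqrt{\frac{e_{kk}}{e_{\nu\nu}}}\,\partial_\pm\omega .
\end{equation}
The background vortex current is $nj^{\rm ch}$, with $j^{\rm ch}=MA\sin k-\nu B\cos k$. Test functions $\Theta$ have smooth, compactly supported Fourier transforms. We call the spectrum \emph{regular} if the bands do not touch ($\omega_1<\omega_2$), $\gamma_\pm\ne0$, the roots of $\omega_2-\omega_1=\Omega$ in $[0,2\pi]$ are simple, and so are the roots of $v_\beta=c_\pm$ other than the acoustic origin.

We can now state what happens after the quench.

(i) Everywhere in $\mathcal D$, the responses $\delta n_r(t)$ and $\delta j^{\rm c}_r(t)$ converge as $n,L\to\infty$ with $L$ bounded by a sufficiently small power of $n$. The limits are given for all $r$ and $t$ by Eqs.~\eqref{dF}--\eqref{init}. The remaining statements concern these limits.

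(ii) Everywhere in $\mathcal D$, the charge spreads ballistically:
\begin{equation}
\begin{gathered}
\lim_{t\to\infty}\sum_r\delta n_r(t)\,\Theta(r/t)=\mathcal F_+[\Theta]+\mathcal F_-[\Theta],\\
\mathcal F_\pm[\Theta]=\Av{\eta_\pm\frac{\Theta(c_\pm)-\Theta(v)}{c_\pm-v}}.
\end{gathered}
\label{ball}
\end{equation}

(iii) Outside a subset of $\mathcal D$ of measure zero, the limit profile $\mathcal F=\mathcal F_++\mathcal F_-$ is not invariant under $r\to-r$.

(iv) For a regular spectrum, the charge near $r=c_\pm t$ forms the pulse
\begin{equation}
\begin{gathered}
\delta n_r(t)\simeq|l_\pm|^{-1}\big[Q_\pm{\rm Ai}(y)+P_\pm{\rm Gi}(y)\big],\\
y=(r-c_\pm t)/l_\pm,\qquad l_\pm=(-3\gamma_\pm t)^{1/3},
\end{gathered}
\label{front}
\end{equation}
in the sense that sums against $\Theta(y)$ converge. Here Ai and Gi are the Airy and Scorer functions, $Q_\pm={\rm p.v.}\av{\eta_\pm/(c_\pm-v)}$ and $P_\pm=-\pi\,{\rm sgn}(\gamma_\pm)\av{\eta_\pm\delta(v-c_\pm)}$. The vortex current obeys
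\begin{equation}
\begin{aligned}
\sum_r\delta j^{\rm c}_r\,\Theta(r/t)={}&\sum_\pm(\partial_\pm j^{\rm ch})\mathcal F_\pm[\Theta]-2\av{\Theta(v)\partial_\phi\omega}\\
&+2\,{\rm Re}(Xe^{-i\Omega t})\,\Theta(v_0)+o(1),
\end{aligned}
\label{vortex}
\end{equation}
with $X$ given by Eq.~\eqref{X}.

(v) For small $J$ at fixed $\phi,m,g$ and $w>0$, the spectrum is regular, $P_\pm=0$, and
\begin{equation}
\begin{aligned}
Q_\pm&=\frac{V-U}{2Um}\pm\Big(2+\frac VU\Big)\frac{x^2J^2\sin\phi}{m^2\sqrt{gR^3}}+\mathcal O(J),\\
X&=\frac{4x^2J^2\sin\phi}{mR}\,\big[1+\mathcal O(\sqrt J)\big].
\end{aligned}
\label{small}
\end{equation}

The pulses \eqref{front} are particle-like, since each keeps a fixed charge while it slowly broadens. The last term of Eq.~\eqref{vortex} is wave-like. It is a vortex whose circulation alternates at frequency $\Omega$, and it has no counterpart in the charge. It appears on one side only, because $v_0>0$. The current of the majority leg is proportional to $\sin(k_0-\phi/2)<0$, so this vortex always moves against that current.

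We begin the derivation with (i), using the mean-field expansion of Refs.~\cite{LNSS,BPS,BPPS} and keeping track of $L$. Let $\epsilon=n^{-1/2}$, and let $\mathcal N$ count the bosons outside the lowest orbital of $h_K$. Equation \eqref{sos} gives $H\ge\Delta\mathcal N$ with $\Delta$ of order $L^{-2}$. Replace the condensate operator by $\sqrt{N-\mathcal N}$. A one-body operator becomes $nF^{(0)}+\sqrt nF^{(1)}+F^{(2)}+\dots$, and $H=H^{(2)}+\epsilon H^{(3)}+\dots$, where superscripts give the degree in the other $2L-1$ modes. All coefficients and Taylor remainders are bounded by powers of $L$ and $\mathcal N+1$. The quadratic form of $H^{(2)}$ lies between $\Delta$ and a constant. Hence its frequencies are at least $\Delta$, its ground energy is $E^{(2)}=\mathcal O(L)$, and its Bogoliubov transformation is bounded by a power of $L$.

To see that $H$ inherits the gap, take a smooth partition $\zeta_1^2+\zeta_2^2=1$ in the variable $\mathcal N/L^4$, with $\mathcal N\le2L^4$ on the support of $\zeta_1$ and $\mathcal N\ge L^4$ on that of $\zeta_2$. Let $n$ exceed a large power of $L$. The operator $H$ changes $\mathcal N$ by at most two and has norm $\mathcal O(L^4)$ where the $\zeta_i$ vary, so $H=\sum_i\zeta_iH\zeta_i+\mathcal O(L^{-4})$. On the first support $H=H^{(2)}+o(\Delta)$, and on the second $H\ge\Delta L^4\gg E^{(2)}$. For large $L$, therefore, $H$ has at most one eigenvalue below $E^{(2)}+\Delta/2$.

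The Rayleigh--Schr\"odinger series cut after $\epsilon^3$ then approximates $\Psi_0$ to within $\epsilon^4$ times a power of $L$. By Duhamel's formula the Dyson series for the evolution has the same accuracy, with an extra power of $1+|t|$. Since $\|\epsilon O\|=\mathcal O(L/\epsilon)$ and $\|F\|=\mathcal O(L/\epsilon^2)$, the remainders change $\delta F$ by at most $\epsilon$ times a fixed power of $L(1+|t|)$. The term of order $1/\epsilon$ in $\delta F$ vanishes, being odd in the mode operators. It remains to compute the term of order one at fixed $L$.

The operators $F^{(j)}$ and $H^{(j)}$ are Taylor coefficients of the classical functions. Reordering only adds constants to the quadratic terms and linear terms to $H^{(3)}$. Represent each component of $\xi/\epsilon$ by its symmetrically ordered Taylor polynomial of second degree, $\hat\xi$. A commutator with a quadratic operator equals the Poisson bracket. So $\hat\xi$ obeys Eq.~\eqref{eom} through order $\epsilon$, apart from a constant force that cancels in $\delta F$.

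The vacuum $|0\rangle$ of $H^{(2)}$ has covariance $\sum_\beta\omega_\beta u_\beta u_\beta^\dagger$. The operator $\hat O=\epsilon O/2x$ corresponds to the function $\sqrt{\nu_0^2-M_0^2}\sin(2\chi_0)/2x$, whose linear part is $\chi_0$ and whose Hessian we call $O''$. To leading order it creates one quasiparticle. Consequently
\begin{equation}
\delta F(t)=F'\cdot d(t)+F''[\bar f(t),f(t)],
\label{dF}
\end{equation}
where $F'$ and $F''$ are the gradient and Hessian of the classical $F/n$, $\epsilon d=\delta\hat\xi$, and the quasiparticle wave function is
\begin{equation}
f_r(t)=\sum_\beta\int_pf_\beta e^{ipr-i\omega_\beta t},\qquad f_\beta=\frac{\omega_\beta\bar u_\beta^\chi}{\sqrt Z}\,u_\beta .
\end{equation}
At the acoustic origin $u^\chi=\mathcal O(|p|)$, so $f_\beta=\mathcal O(|p|^2)$ there. The displacement $d$ is driven by the cubic terms, so Bogoliubov theory alone does not determine the response.

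Write $d(q,t)=\sum_jd_ju_j$. Let $T[\cdot,\cdot]$ be the third derivative of $E$ evaluated on two plane waves; it is smooth in their momenta. Because $u_j^\dagger\sH\Sigma=\lambda_ju_j^\dagger$, Eq.~\eqref{eom} gives $i\dot d_j=\lambda_j(d_j+u_j^\dagger T[\bar f,f])$. The solution is
\begin{equation}
\begin{gathered}
d_j(q,t)=e^{-i\lambda_jt}\Big[d_j(q,0)+\lambda_j\sum_{\beta\beta'}\int_pG\,\frac{e^{-iYt}-1}Y\Big],\\
G=u_j(q)^\dagger\,T[\bar f_{\beta'}(p),f_\beta(p+q)],\\
Y=\omega_\beta(p+q)-\omega_{\beta'}(p)-\lambda_j(q).
\end{gathered}
\label{sol}
\end{equation}

For the initial value take $\lambda_j>0$ and put $\hat\xi_j=u_j^\dagger\sH\hat\xi(q)$. Applying its equation of motion to $\Psi_0$ gives, to order $\epsilon$ and up to a multiple of $\Psi_0$,
\[
\hat\xi_j\Psi_0=-\tfrac12\epsilon\lambda_j(H^{(2)}-E^{(2)}+\lambda_j)^{-1}u_j^\dagger T[\hat\xi,\hat\xi]\,|0\rangle .
\]
The mean rung current $\langle\hat O\rangle$ vanishes, by translation invariance and stationarity of the total imbalance. Writing $\hat O\hat\xi_j\hat O=\hat O[\hat\xi_j,\hat O]+\hat O^2\hat\xi_j$ and using Wick's theorem, we find
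\begin{equation}
\begin{aligned}
d_j(q,0)=\lambda_ju_j^\dagger\Big\{&Z^{-1/2}O''\bar f_{r=0}(0)\\
&-\sum_{\beta\beta'}\int_p\frac{T[\bar f_\beta(p),\bar f_{\beta'}(p')]}{\omega_\beta(p)+\omega_{\beta'}(p')+\lambda_j}\Big\},
\end{aligned}
\label{init}
\end{equation}
with $p'=-q-p$. The components with $\lambda_j<0$ follow because $d_r$ is real. The braces are bounded, as $f_\beta=\mathcal O(\omega_\beta)$. At finite $L$ the integrals are Riemann sums of bounded, almost everywhere continuous functions, so they converge. This proves (i).

We turn to the late-time charge $\delta n(q,t)=\sum_ju_j^\nu d_j$. Two facts about the bands are needed. First, $\omega_2-\omega_1$ is not constant, since its slopes at the two ends would then give $c_+=v_0=c_-$. Second, no $v_\beta$ is constant. A linear branch would be unbounded. A flat one is impossible because the characteristic polynomial $D(q,\omega)$ of Eq.~\eqref{bdg} contains $e^{4iq}$ with a nonzero constant coefficient.

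The first row of Eq.~\eqref{eom} shows that $\lambda_ju_j^\nu=\mathcal O(q)$ for every $j$. Set $q=s/t$. The initial terms then vanish as $t\to\infty$, and every integrand in $\delta n$ is $\mathcal O(s)$. An integrand tends to zero wherever $Y(0,p)\ne0$. By analyticity this holds for almost all $p$, unless $j=\pm$ and $\beta=\beta'$.

In that case $Yt\to s(v-c_\pm)$. The vector $u_\pm(0)$ points along $\partial_\pm$, with $|u_\pm^\nu|^2=\sqrt{e_{kk}/e_{\nu\nu}}/2|c_\pm|$. First-order perturbation theory gives $\delta\omega=\omega\,u^\dagger\delta\sH\,u$, and therefore
\begin{equation}
c_\pm u_\pm^\nu\,G(0,p)=W\eta_\pm .
\label{ward}
\end{equation}
By dominated convergence $\delta n(s/t,t)$ tends to $\mathcal F$ evaluated on the function $v\mapsto e^{-isv}$. Integration over $s$ proves (ii).

For (iv) we use an elementary limit. Suppose that $G$ and $Y$ converge with their derivatives as $q\to0$, and that the limit of $Y$ is analytic and nonconstant with simple zeros, on a region cut off smoothly. Then
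\begin{equation}
\int_pG\,\frac{e^{-iY\tau}-1}Y\longrightarrow-\int_p\frac G{Y\mp i0}
\label{plem}
\end{equation}
as $q\to0$ and $\tau\to\pm\infty$, and the left side is bounded uniformly in $\tau$ and small $q$. Near a zero this follows by taking $Y$ as the integration variable. Elsewhere one removes small neighborhoods of the stationary points and integrates by parts.

Apply this first to $j=o$, with $\tau=t$. The resonance at the acoustic origin is harmless, because there $G=\mathcal O(|p|^2)$ and $|Y|\gtrsim|p|$. The interband terms thus only renormalize the coefficient of $e^{-i\lambda_ot}$. At $q=s/t$ each intraband term becomes $\int_pG\,(e^{-i\lambda_ot}-e^{-isv})$. Since $\partial j^{\rm ch}/\partial M=A\sin k_0$, the oscillating parts give the last term of Eq.~\eqref{vortex}, with
\begin{equation}
X=A\sin k_0\,u_o^M\Big[d_o(0,0)-\Omega\sum_{\beta\beta'}\int_p\frac G{Y-i0}\Big]_{q=0}.
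\label{X}
\end{equation}

The parts with $e^{-isv}$ describe the static relaxation of $M$ around the quasiparticle. They combine with the intraband part of $F''[\bar f,f]$ into $-2\av{e^{-isv}\partial_\phi\omega}$, because $\sum_rj_r^{\rm c}/n=-2\,\partial E/\partial\phi$. The interband part of $F''$ vanishes by the Riemann--Lebesgue lemma. The acoustic terms are those of the charge multiplied by $\partial_\pm j^{\rm ch}$. This proves Eq.~\eqref{vortex}.

To resolve the pulses, set $q=st^{-1/3}$. The initial, optical and interband contributions to $\delta n$ are all $\mathcal O(q)$. For $j=\pm$ and $\beta=\beta'$, apply Eq.~\eqref{plem} to $Y/q\to v-c_\pm$, with $\tau=qt$. Near the acoustic origin $G=\mathcal O(|p|^2|p+q|^2)$. For $|p|\ge C|q|$ with $C$ large, $\gamma_\pm\neq0$ gives $|Y/q|\gtrsim|p|^2$, so the integrand is bounded. The range $|p|<C|q|$ contributes $\mathcal O(q^6t)=\mathcal O(1/t)$. With Eq.~\eqref{ward},
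\[
\delta n(q,t)=\sum_\pm e^{-i\lambda_\pm t}\Av{\frac{\eta_\pm}{c_\pm-v+i0\,{\rm sgn}\,q}}+o(1).
\]
In the frame of one pulse, the other term oscillates rapidly in $s$ and drops out. The identity $\int_0^\infty e^{i(sy+s^3/3)}ds=\pi[{\rm Ai}(y)+i\,{\rm Gi}(y)]$ then gives Eq.~\eqref{front}, which completes (iv).

The dependence on $V$ becomes explicit at small $J$, where $J_\perp=wx/2+\mathcal O(J)$. All parts of $\sH$ and $T$ that involve $k$ or depend on momentum are $\mathcal O(J)$. Eliminating $M$ and $\chi$ from the acoustic eigenvalue problem leaves the stiffnesses $g+\mathcal O(J)$ and $R+\mathcal O(J^2)$, and a cross term $\mathcal O(J)$. Hence
\[
\omega_1=2\sqrt{gR}\,\sin\frac p2\,[1+\mathcal O(\sqrt J)],\qquad\omega_2=wm+\mathcal O(J),
\]
and the errors obey the same bounds after differentiation in $p$. Since $\omega_1$ is odd about both ends, $v_1$ decreases strictly from $c_+$ to $c_-$. Also $|v_2|\ll|c_\pm|$, and $\omega_2-\omega_1=\Omega$ only at the ends. The spectrum is therefore regular and $P_\pm=0$.

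On the acoustic band $u^k=\mathcal O(J^{-1/2})$, and the third row of Eq.~\eqref{eom} gives $u^\chi=\mathcal O(\sqrt J|p|)$. This band contributes $\mathcal O(J^{3/2})$ to $Q_\pm$ and $\mathcal O(\sqrt J)$ to the bracket in Eq.~\eqref{X}, while $W_2=1+\mathcal O(J)$.

At $J=0$ the optical frequency is $(w^2\nu^2-4J_\perp^2)^{1/2}$, so $\partial_\nu\omega_2=w/m$. Its eigenvector has $(\delta\nu,\delta\theta,\delta M,\delta\chi)\propto(0,i,2x^2,-im)$. At first order in $J$, and averaged over $p$, the Hessian of the hopping term shifts $\omega_2$ by $(A\cos k-mB\sin k)/m$. The background displacement $\delta M=B\sin k/\Gamma$ adds $(2+x^2)B\sin k/m^2$. To order $J$ we obtain
\[
\av{\partial_k\omega}=\frac{3ABx^2}{m^2R},\qquad\av v=0,\qquad e_{\nu k}=-\frac{ABx^2}{mR}.
\]
Expanding $\av{\eta_\pm/(c_\pm-v)}$ and using $AB=2J^2\sin\phi$ gives $Q_\pm$ in Eq.~\eqref{small}.

The bracket in Eq.~\eqref{X} tends to its value for an isolated rung. There $Z=m/4x^2$, $(f^M,f^\chi)=(i/2,Z)/\sqrt Z$, $O''_{M\chi}=-m/x^2$, $E_{MMM}=3wm/2x^4$ and $E_{M\chi\chi}=-2wm$. After multiplication by $u_o^M$, its two terms are $(1-3m^2)/2m^2$ and $(2+x^2)/2m^2$. Their sum is $2x^2/m^2$, which proves (v).

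We now prove the asymmetry (iii), by showing that $\mathcal F$ is singular at $c_+$ but analytic at $-c_+$. We may assume $w>0$, so that $-c_+\ne c_-$. Call $v_\beta(p)$ a caustic velocity if $v_\beta'(p)=0$ at a point other than the acoustic origin. Away from $c_\pm$ and the caustic velocities, Eq.~\eqref{ball} has the analytic density
\begin{equation}
\mathcal F(y)=\sum_{v_\beta(p)=y}\frac{W_\beta}{2\pi|v_\beta'|}\sum_\pm\frac{\eta_\pm}{y-c_\pm}.
\label{dens}
\end{equation}
Suppose that neither $c_+$ nor $-c_+$ is a caustic velocity. Then $\mathcal F$ is analytic at $-c_+$. Near $c_+$ it is a meromorphic function plus the contribution of the acoustic end $p\to0^+$.

At that end $v=c_++3\gamma_+p^2+\dots$, and $\eta_+$ is proportional to $p\,\partial_+c_+$. The third row of Eq.~\eqref{eom} gives
\[
4J_\perp x\,u^\chi=ip\,(\partial_+j^{\rm ch}-c_+\partial_+M)\,u^\nu+\mathcal O(p^2).
\]
The three coefficients are analytic on the connected set $\mathcal D$; for $\gamma_+$ this is the implicit function theorem applied to $D(q,cq)/q^2$. At small $J$ we have $e=g\nu^2/2-A\nu\cos k-B(\nu^2-4J_\perp^2/w^2)^{1/2}\sin k$, up to a constant and $\mathcal O(J^2)$. This and the formula for $\omega_1$ give
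\[
\begin{gathered}
\gamma_+\simeq-\sqrt{gR}/24,\qquad\eta_+\simeq3J^2p/R,\\
\partial_+j^{\rm ch}-c_+\partial_+M\simeq-A^2x^2\sqrt g/(mR^{3/2}).
\end{gathered}
\]
All three are thus nonzero almost everywhere in $\mathcal D$. Then $W\propto p^3$, and the acoustic end contributes a nonzero term proportional to $|y-c_+|^{1/2}$ on one side of $c_+$. No meromorphic function cancels it, so $\mathcal F$ is not even.

It remains to show that $\pm c_+$ are almost never caustic velocities. At a caustic with velocity $v$,
\begin{equation}
(\partial_q+v\partial_\omega)^iD(q,\omega)=0\qquad(i=0,1,2).
\label{bad}
\end{equation}
Call a parameter point bad if Eq.~\eqref{bad} has a complex solution $(e^{iq},\omega)\ne(1,0)$ with $v=c_+$ or $v=-c_+$. The coefficients of $D$, together with $c_+$, are analytic functions on $\mathcal D$. The Zariski closure of their image is therefore an irreducible variety. By Chevalley's theorem, that projections of constructible sets are constructible \cite{Harris}, either the bad points or the remaining points lie in a proper subvariety. Such a subvariety pulls back into the zero set of a nonzero analytic function, which has measure zero. It thus suffices to find one open subset of $\mathcal D$ with no bad points.

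We claim that $0<w<g\ll1$ will do, with $(\phi,m)$ in a small ball. Otherwise there is a sequence of solutions with $g\to0$, and hence $v\to0$. If $z=e^{iq}\to\infty$ along it, then $\omega=\mathcal O(z)$, and after rescaling $D$ tends to
\[
\prod_\pm\big(\omega+Jze^{i(k_0\pm\phi/2)}\big)\big(\omega-Jze^{-i(k_0\pm\phi/2)}\big).
\]
This has no triple zero at $z\neq0$, contrary to Eq.~\eqref{bad}. The case $z\to0$ is symmetric. So a subsequence converges to a zero, at least triple in $q$, of $\Pi(k_0+q,\mu+\omega)\,\Pi(k_0-q,\mu-\omega)$, where
\[
\Pi(k,\mathcal E)=4J^2\cos^2k+2A\mathcal E\cos k+\mathcal E^2-K^2-B^2 .
\]
A multiple zero of $\Pi$ in $k$ requires $\sin k=0$ or $\cos k=\pm\cos k_0$. It is real and exactly double, so both factors must vanish. For real $q$ the first factor forces $\omega\ge0$ and the second $\omega\le0$. Hence $\omega=0$, and then $q=0$ because $4k_0\notin2\pi\mathbb Z$.

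Near the origin, Weierstrass preparation and $D(-q,-\omega)=D(q,\omega)$ put the two small roots in the form
\[
\omega=e_{\nu k}q+\mathcal O(q^3)\pm q\sqrt\varrho,\quad\varrho=e_{\nu\nu}e_{kk}+\kappa q^2+\mathcal O(q^4).
\]
The remainders are analytic, uniformly as $g\to0$, and $\kappa$ has a positive limit because the band minimum is quadratic. A point with $q\ne0$ and $\varrho=0$ violates Eq.~\eqref{bad} for $i=1$. At any other point Eq.~\eqref{bad} says $\omega'=v$ and $\omega''=0$. The second condition gives $\kappa q^2=[3+o(1)]\varrho$, so $e_{\nu\nu}e_{kk}=[-2+o(1)]\varrho$. Since $e_{\nu k}=\mathcal O(g)$, the first gives
\[
v^2=[16+o(1)]\varrho=[-8+o(1)]e_{\nu\nu}e_{kk}.
\]
This contradicts $c_+^2=[1+o(1)]e_{\nu\nu}e_{kk}$ and completes the proof of (iii).

The direction of the asymmetry is tied to the broken symmetry. The map $b_r\to\sigma^xb_{-r}$ preserves the bulk Hamiltonian and $j^{\rm ch}$, and reverses $O$ and $m$. The two biased states therefore have mirror-image profiles, although they carry the same chiral current.

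For a rough comparison, the parameters $J=2$, $J_\perp=3$, $U=2$, $V=3$, $\phi=0.85\pi$ and $n=1.6$ of Ref.~\cite{HY} lie in $\mathcal D$. Equation \eqref{vel} gives $c_+\approx3.30$, $c_-\approx-3.39$ and $v_0\approx1.84$, in line with the nearly equal speeds seen there. That work describes an anticlockwise background current with the lower leg more populated, which is the mirror image of our convention. Our alternating vortex then moves left, as observed. This comparison is only indicative, because $n=1.6$ is not large.

The solution also shows that stable pulses do not require localization. No $v_\beta$ is constant, so the profile \eqref{ball} has no point mass at zero velocity. The return amplitude $\av{e^{-i\omega t}}$ of the excited state tends to zero for the same reason. The pulses keep their charge because $\nu$ and $k$ are conserved densities, and they broaden slowly because the acoustic branches have no $q^2$ term. We have not computed the entanglement entropy.

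To conclude, at large filling the rung-current quench of the BLP has an explicit solution, and its inversion asymmetry persists to infinite time for almost all parameters with $V>U>0$. For a regular spectrum the particle-like signals are two sound pulses, and the wave-like signal is an optical packet that travels in one direction only. The limit $n\to\infty$ precedes $t\to\infty$ throughout. The behavior at arbitrarily late times for fixed filling, and the case $V<U$, remain open.

\end{document}
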